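# Distributed Compressive Sensing Bounds without Matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** In distributed compressive sensing, several sensors measure correlated sparse signals separately, and one decoder recovers them all. Baron, Duarte, Wakin, Sarvotham, and Baraniuk bounded the number of measurements that each group of sensors must take. Their proof uses Hall's marriage theorem, a sequence of matrix modifications, an induction on determinants, and a cross-validation decoder. We give a short, self-contained proof of their achievable and converse bounds that uses none of these. It needs only dimension counting and the fact that a Gaussian vector is almost surely not orthogonal to a fixed nonzero vector. One lemma yields both achievable bounds. When the coefficient locations are unknown, it also gives a stronger result: each group of sensors needs just one spare measurement, rather than one per member.

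## 1 Introduction

Correlated data can be compressed efficiently even by encoders that cannot communicate. For discrete sources, the Slepian-Wolf theorem [3] makes this precise with one inequality for each group of encoders: the group must supply whatever information the remaining sources do not.

### 1.1 Distributed compressive sensing (DCS)

Baron et al. [1] established an analogue for random linear measurements of jointly sparse signals. They assign to each group $\Gamma$ of sensors a *conditional sparsity* $K_{\mathrm{cond}}(\Gamma,P)$, where the matrix $P$ records the locations of the coefficients. Their main result [1, Theorems 3–5] has three parts.

- If $P$ is known, recovery succeeds almost surely when every group $\Gamma$ takes at least $K_{\mathrm{cond}}(\Gamma,P)$ measurements.
- If $P$ is unknown, $K_{\mathrm{cond}}(\Gamma,P)+|\Gamma|$ measurements per group suffice.
- If some group takes fewer than $K_{\mathrm{cond}}(\Gamma,P)$ measurements, the data are ambiguous even when $P$ is known.

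### 1.2 A direct argument

We prove all three parts, with $|\Gamma|$ improved to $1$ in the second. Suppose that a nonzero ensemble is invisible to the measurements, and look only at the sensors where it is nonzero. These sensors impose at least as many equations as there are unknowns, yet the equations have a nonzero solution. One equation must therefore be redundant. But a random equation is almost surely not redundant while the other equations leave its sensor's signal undetermined.

This settles the case of known $P$. For unknown $P$, we add the true ensemble to each candidate subspace, which costs at most one dimension, and use the same fact again.

### 1.3 Paper organization

Section 2 reviews earlier proofs, and Section 3 defines the model. The bounds are stated in Section 4, and Section 5 concludes. All proofs are in Appendices A–E and rely on none of the cited results.

## 2 Background

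### 2.1 Recovery via matching and cross-validation

For known $P$, the proof in [1, Appendices B and C] builds a bipartite graph between coefficients and measurements, verifies Hall's condition, and extracts a matching. It then subtracts columns, discards rows, and permutes columns of the system matrix to put the matching on the diagonal. An induction on minors shows that the resulting matrix is nonsingular. For unknown $P$, a second probabilistic argument [1, Appendix D] reserves one measurement per sensor to test candidate solutions. The journal version [2] keeps the matching, the cross-validation, and the term $|\Gamma|$.

### 2.2 Related work

Park et al. [4] extend the bound for known $P$ to components shared by only some of the sensors.

The statement of our Lemma 2 is not new in substance. It follows from Lovász's theorem on matrix spaces spanned by rank-one matrices [6], a relative of Rado's theorem [5], together with the fact that a nonzero polynomial vanishes on a null set. That route moves the work into a generalization of Hall's theorem. Weaver's recent account [7] obtains this generalization from matroid intersection or from a Halmos-Vaughan induction. Our contribution is a direct proof with no matching, determinant, or induction, together with the reduction of the case of unknown $P$ to the same lemma.

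The individual ideas have precedents. Classifying an error by the set of sources on which it occurs comes from Cover's proof of the Slepian-Wolf theorem [8]. Edmonds [9] related matchings to linear dependencies in generic matrices. The principle that a generic point of a subspace lies in a given span only if the whole subspace does is familiar from matroid geometry [10]. Testing a candidate with an independent Gaussian row is the validation step of [1]; here the same observation proves the rank statement itself. Saving measurements by fixing the signal before drawing the matrix is standard for a single sensor (see [1, Theorem 1] and [11]). Our converse is the rank count of [1], written without coordinates.

## 3 Joint Sparsity Signal Models

### 3.1 Notation

Let $\Lambda=\{1,\dots,J\}$ index the sensors. An *ensemble* is a vector $X=(x_1,\dots,x_J)\in\mathbb{R}^{JN}$ with blocks $x_j\in\mathbb{R}^N$; we write $H=(h_1,\dots,h_J)$ in the same way. Sensor $j$ reports $y_j=\Phi_jx_j$, where $\Phi_j$ has rows $\phi_{j,1},\dots,\phi_{j,M_j}$. Stacking the reports gives
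$$Y=\Phi X,\qquad \Phi=\operatorname{diag}(\Phi_1,\dots,\Phi_J).$$
For $\Gamma\subseteq\Lambda$, put $M(\Gamma)=\sum_{j\in\Gamma}M_j$. We call $\Phi$ *Gaussian* if the entries of all the $\Phi_j$ are independent Gaussian variables of positive variance. The ensemble $X$ is fixed before $\Phi$ is drawn.

### 3.2 Common/innovation models

Following [1], each signal has the form $x_j=z_C+z_j$. The *common component* $z_C$ is supported in a set $\Omega_C\subseteq\{1,\dots,N\}$, and the *innovation* $z_j$ in a set $\Omega_j\subseteq\{1,\dots,N\}$. Let $P_C$ and $P_j$ consist of the columns of the $N\times N$ identity indexed by these sets. The ensembles of this form make up the column span of the *location matrix*
$$
P=\begin{bmatrix}P_C&P_1&&\\ \vdots&&\ddots&\\ P_C&&&P_J\end{bmatrix}.
$$
A *joint sparsity model* is a set $\mathcal P$ of location matrices, and is therefore finite. The set of *feasible* matrices for $X$ is $\mathcal P_F(X)=\{P\in\mathcal P: X\in\operatorname{colspan}(P)\}$. Throughout, *full rank* means that the columns are linearly independent.

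**Definition 1.** The *conditional sparsity* of a nonempty set $\Gamma\subseteq\Lambda$ is
$$
K_{\mathrm{cond}}(\Gamma,P)=\sum_{j\in\Gamma}|\Omega_j|+\Big|\Omega_C\cap\bigcap_{j\notin\Gamma}\Omega_j\Big|.
$$
For $\Gamma=\Lambda$, the last term is $|\Omega_C|$.

The last term is the overlap size $K_C(\Gamma,P)$ of [1], expressed through $P$ as it is in the proofs of [1] and in the definition in [2]. The empty group imposes no condition in [1], so we omit it.

## 4 Theoretical Bounds on Measurement Rates

### 4.1 Modeling dependencies using subspaces

For a subspace $V\subseteq\mathbb{R}^{JN}$ and a set $\Gamma\subseteq\Lambda$, define
$$V_\Gamma=\{H\in V: h_j=0\text{ for all }j\notin\Gamma\}.$$
These are the directions in $V$ that only the sensors in $\Gamma$ can detect. Conditional sparsity counts them, as we verify in Appendix A.

**Lemma 1.** *If $P$ is a full rank location matrix and $V=\operatorname{colspan}(P)$, then $\dim V_\Gamma=K_{\mathrm{cond}}(\Gamma,P)$ for every nonempty $\Gamma\subseteq\Lambda$.*

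The next lemma, proved in Appendix B, is the central step.

**Lemma 2.** *Let $V\subseteq\mathbb{R}^{JN}$ be a fixed subspace with $\dim V_\Gamma\le M(\Gamma)$ for every nonempty $\Gamma\subseteq\Lambda$. Then a Gaussian $\Phi$ is injective on $V$ with probability one.*

### 4.2 Measurement bounds

The following theorems contain Theorems 3, 4, and 5 of [1], in that order. They are proved in Appendices C, D, and E.

**Theorem 1** (Achievable, known $P$). *Let $\Phi$ be Gaussian, and let $P\in\mathcal P_F(X)$ have full rank. Suppose that*
$$M(\Gamma)\ge K_{\mathrm{cond}}(\Gamma,P)\quad\text{for all nonempty }\Gamma\subseteq\Lambda.\tag{1}$$
*Then with probability one the system $Y=\Phi P\widehat\Theta$ has exactly one solution, and this solution satisfies $P\widehat\Theta=X$.*

When $P$ is unknown, the decoder has only $Y$, $\Phi$, and $\mathcal P$. Call $P\in\mathcal P$ a *candidate* if it has full rank and
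$$M(\Gamma)\ge K_{\mathrm{cond}}(\Gamma,P)+1\quad\text{for all nonempty }\Gamma\subseteq\Lambda.\tag{2}$$
This condition does not involve $X$, so the decoder can list the candidates. It picks any candidate $P$ for which $Y=\Phi P\widehat\Theta$ is solvable, picks any solution, and outputs $P\widehat\Theta$.

**Theorem 2** (Achievable, unknown $P$). *Let $\Phi$ be Gaussian, and suppose that some full rank $P^*\in\mathcal P_F(X)$ satisfies (2). Then with probability one, $X$ is the only ensemble that lies in the column span of a candidate and has measurements $Y$. In particular, the decoder outputs $X$.*

**Theorem 3** (Converse). *Let the matrices $\Phi_j$ be arbitrary, and let $P\in\mathcal P_F(X)$ have full rank. Suppose that*
$$M(\Gamma)<K_{\mathrm{cond}}(\Gamma,P)\quad\text{for some nonempty }\Gamma\subseteq\Lambda.\tag{3}$$
*Then some $\widehat\Theta$ satisfies $Y=\Phi P\widehat\Theta$ and $P\widehat\Theta\ne X$.*

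### 4.3 Discussion

Theorem 4 of [1] assumes $M(\Gamma)\ge K_{\mathrm{cond}}(\Gamma,P^*)+|\Gamma|$, which implies (2). To see the difference, take $|\Omega_C|=K$ and no innovations. Both conditions ask for at least one measurement per sensor. The earlier one requires $K+J$ measurements in total, whereas (2) requires $\max(K+1,J)$.

**Remark 1.** Theorem 2 becomes false if the $+1$ is deleted from (2), whichever measurable decoder is used. Take $J=1$, $N=2$, $M_1=1$, and let the model consist of the two coordinate axes. Suppose that a decoder recovers each fixed signal on these axes with probability one. By Fubini's theorem there is a matrix $\Phi=[a\ \ b]$ with $ab\ne0$ for which it recovers $(t,0)$ and $(0,t)$ for almost every $t$. For almost every $y$, it must then output both $(y/a,0)$ and $(0,y/b)$, which is impossible. We do not claim that every inequality in (2) is necessary for every model.

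## 5 Discussion and Conclusions

The measurement bounds of DCS come from comparing $M(\Gamma)$ with $\dim V_\Gamma$. The common/innovation structure enters only when this dimension is evaluated in Lemma 1. The same proofs therefore apply to any finite family of subspaces, including models with partially shared components as in [4], with $\dim V_\Gamma$ in place of the conditional sparsity. Gaussianity is also inessential. It is enough that the rows $\phi_{j,m}$ be independent and that each lie in any fixed hyperplane through the origin with probability zero.

As in [1], the decoder for unknown $P$ is an exhaustive search, and the guarantees concern a fixed ensemble measured without noise.

## Appendix A: Proof of Lemma 1

Since $P$ has full rank, the map $(z_C,z_1,\dots,z_J)\mapsto(z_C+z_j)_{j\in\Lambda}$ is a linear isomorphism from the tuples supported in $\Omega_C,\Omega_1,\dots,\Omega_J$ onto $V$. A tuple maps into $V_\Gamma$ exactly when $z_j=-z_C$ for all $j\notin\Gamma$. To specify such a tuple, we freely choose $z_C$ supported in $\Omega_C\cap\bigcap_{j\notin\Gamma}\Omega_j$ and, for each $j\in\Gamma$, $z_j$ supported in $\Omega_j$. The number of free coordinates is $K_{\mathrm{cond}}(\Gamma,P)$. $\square$

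## Appendix B: Proof of Lemma 2

**A redundant row forces its sensor's signal to vanish.** For a set $\Gamma\subseteq\Lambda$ and a row index $(j,m)$, let $W=W(\Gamma,j,m)$ be the space of all $H\in V_\Gamma$ annihilated by every row of $\Phi$ other than row $(j,m)$. We claim that, with probability one,
$$
\langle\phi_{j,m},h_j\rangle=0\ \text{ for all }H\in W
\quad\Longrightarrow\quad
h_j=0\ \text{ for all }H\in W.\tag{4}
$$
Condition on the other rows, which fixes $W$. If the right side of (4) is false, fix one $H\in W$ with $h_j\neq0$. Then $\langle\phi_{j,m},h_j\rangle$ is Gaussian with positive variance, so the left side is almost surely false too. This proves the claim. There are finitely many triples $(\Gamma,j,m)$, so almost surely (4) holds for all of them at once. Fix such a $\Phi$.

**A kernel vector produces a redundant row.** Suppose that $\Phi H=0$ for some nonzero $H\in V$, and let
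$$\Gamma=\{j: h_j\ne0\}.$$
Regard the $M(\Gamma)$ rows belonging to the sensors in $\Gamma$ as linear functionals on $V_\Gamma$. They all vanish at the nonzero vector $H\in V_\Gamma$, so they span a space of dimension at most $\dim V_\Gamma-1<M(\Gamma)$. Hence one of them, say row $(j,m)$ with $j\in\Gamma$, is a linear combination of the others on $V_\Gamma$. This row therefore vanishes on $W(\Gamma,j,m)$. That space contains $H$, so (4) gives $h_j=0$, contradicting $j\in\Gamma$. $\square$

## Appendix C: Proof of Theorem 1

A solution exists because $X\in\operatorname{colspan}(P)$. By (1) and Lemmas 1 and 2, $\Phi$ is almost surely injective on $\operatorname{colspan}(P)$. Every solution then satisfies $P\widehat\Theta=X$, and this determines $\widehat\Theta$ because $P$ has full rank. $\square$

## Appendix D: Proof of Theorem 2

Fix a candidate $P$, and put $V=\operatorname{colspan}(P)$ and $U=V+\operatorname{span}\{X\}$. Since $V$ has codimension at most one in $U$, the space $V_\Gamma=V\cap U_\Gamma$ has codimension at most one in $U_\Gamma$. By Lemma 1 and (2),
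$$\dim U_\Gamma\le K_{\mathrm{cond}}(\Gamma,P)+1\le M(\Gamma)$$
for every nonempty $\Gamma$. By Lemma 2, $\Phi$ is almost surely injective on $U$, and then any $\widehat X\in V$ with $\Phi\widehat X=\Phi X$ equals $X$.

There are finitely many candidates, so almost surely this holds for all of them at once. Finally, $X$ itself lies in the column span of the candidate $P^*$. $\square$

## Appendix E: Proof of Theorem 3

Let $V=\operatorname{colspan}(P)$, and take $\Gamma$ as in (3). On $V_\Gamma$, only the $M(\Gamma)$ measurements of the sensors in $\Gamma$ can be nonzero. By Lemma 1, $M(\Gamma)<\dim V_\Gamma$, so $\Phi H=0$ for some nonzero $H\in V_\Gamma$. Choose $\widehat\Theta$ with $P\widehat\Theta=X+H$. $\square$
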